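\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{de-pr}[theo]{Definition-Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\bt{\mathbf{t}}

\begin{document}

\title{The Burau representation, Thompson's group $T$\\ and the non-reduced Pressley-Segal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Let $B_\infty\to A_T\to T$ be the Greenberg-Sergiescu extension of Thompson's group $T$ by the infinite braid group. For every value of the parameter, we extend the Burau representation to a morphism from this extension to the Pressley-Segal extension of the restricted linear group. This answers a question of Kapoudjian and Sergiescu. We then show that the result is optimal in two respects. Every representation of $B_\infty$ by compact perturbations of the identity kills the Burau kernel, so that no morphism between the two extensions is injective, and ours generically has the smallest possible kernel. Moreover, we obtain all the classes of $H^2(T;\C^*)$ which come from representations with off-diagonal blocks of finite rank: they are exactly the exponentials of the discrete Godbillon-Vey class.

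\section{Introduction}

The diffeomorphism group of the circle has representations in the restricted linear group $GL_{res}(\cH)$ of a polarised Hilbert space $\cH=\cH_+\oplus\cH_-$. Its Bott-Virasoro class is detected by pulling back the Pressley-Segal extension (\cite{pr-se})
$$(NC)_{PS}\qquad 1\to\mathfrak T\longrightarrow\mathfrak E\longrightarrow GL^0_{res}(\cH)\to1,$$
whose kernel $\mathfrak T$ consists of the invertible operators of $\cH_+$ having a determinant. For Thompson's group $T$, the corresponding class is the discrete Godbillon-Vey class $\overline{gv}$ of Ghys and Sergiescu (\cite{gh-se}). Greenberg and Sergiescu (\cite{gr-se}) built an extension
$$(NC)_T\qquad 1\to B_\infty\longrightarrow A_T\longrightarrow T\to1$$
which, once its kernel is abelianised, has a class $\alpha\in H^2(T;\Z)$ with $2\alpha=\pm\overline{gv}$.

The main theorem of Kapoudjian and Sergiescu \cite{ka-se} states that the Burau representation extends to $A_T$, and gives a morphism from $(NC)_T$ to the {\it reduced} Pressley-Segal extension
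$$(NC)_{ps}\qquad 1\to\mathfrak T\longrightarrow GL(\cH_+)\longrightarrow GL(\cH_+)/\mathfrak T\to1.$$
Thus $T$ is represented only modulo trace-class operators. In their concluding remarks they ask whether $(NC)_{ps}$ can be replaced by $(NC)_{PS}$, which requires a true representation of $T$. We show that it can. We also determine how faithful such a morphism may be, and which cohomology classes a construction of this type may reach.

Denote by $PS$ the Pressley-Segal class, by $\mu^\alpha\in H^2(T;\C^*)$ the image of $\alpha$ under $n\mapsto\mu^n$, and by $\cK\subset B_\infty$ the union of the kernels of the Burau representations over $\Z[t,t^{-1}]$.\\

{\it Main Theorem --
\begin{enumerate}
\item For each $\bt\in\C^*$, the Burau representation with parameter $\bt$ extends to a morphism of extensions
$$\begin{CD}
1@>>>B_\infty@>>>A_T@>>>T@>>>1\\
@. @VV{\rho_\bt}V @VV{\Phi_\bt}V @VV{\pi_\bt}V\\
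1@>>>\mathfrak T@>>>\mathfrak E@>>>GL^0_{res}(\cH)@>>>1.
\end{CD}$$
The representation $\pi_\bt$ is faithful, its off-diagonal blocks have finite rank, it is unitary when $|\bt|=1$, and $\pi_\bt^*(PS)=(-\bt)^\alpha$.
\item Every morphism from $(NC)_T$ to $(NC)_{PS}$ or to $(NC)_{ps}$ is trivial on $\cK$; in particular none is injective. For transcendental $\bt$, the kernel of $\Phi_\bt$ is exactly $\cK$.
\item If $\pi$ is any representation of $T$ in a restricted linear group, with off-diagonal blocks of finite rank, then $\pi^*(PS)=\pi_\bt^*(PS)$ for a unique $\bt\in\C^*$.
\end{enumerate}}

By the Burau representation we mean the action on the first homology of the infinite cyclic cover, as in the geometric definition of \cite[\S4.2.1]{ka-se}. We take the description of $A_T$ from \cite{ka-se}, but we construct the representation anew, since the Hilbert norm used there has to be changed (Remark \ref{norm}).

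The representation $\pi_\bt$ is a weighted form of the action in which $T$ shifts fibres by the jumps of the derivative. That action goes back to \cite{gr-se}; for commensurating actions of piecewise linear groups in general, see Cornulier \cite{co1}. Representations in restricted groups were constructed for Thompson's group $F$ by Yang \cite{ya}, and for a mapping class group of infinite genus by Funar and Kapoudjian \cite{fu-ka}.

The closest predecessors of the second assertion are the theorems of Formanek \cite{fo} and Sysoeva \cite{sy}. For $n$ large, they classify the irreducible representations of $B_n$ in which $\sigma_1-1$ has rank one or two, and find the representations of Burau and of Tong, Yang and Ma \cite{tym}. Our Theorem \ref{kernel} assumes no irreducibility and no bound on the rank.

The third assertion says that the Euler class never contributes. Its proof is arithmetic: the class descends to a finitely generated field, in which the torsion of $T$ forces the Euler coefficient to be infinitely divisible. We do not determine the classes which occur for general Hilbert-Schmidt blocks (see \S6).

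Section 2 contains the definitions. The three assertions are proved in Sections 3, 4 and 5 (Theorem \ref{main}, Corollary \ref{minimal} and Theorem \ref{classes}).

\section{The two extensions}

\noindent{\bf 2.1. Thompson's group $T$.} Let $D=\Z[\frac12]/\Z\subset S^1$. For $g\in T$ and $x\in D$, let $g'_l(x)$ and $g'_r(x)$ be the left and right derivatives, and set
$$\ell(g,x)=\log_2g'_l(x),\qquad g''(x)=\log_2g'_r(x)-\log_2g'_l(x).$$
Both are integers. The function $\ell(g,\cdot)$ is bounded, $g''$ has finite support, and
\begin{equation}\label{chain}
\ell(gh,x)=\ell(g,hx)+\ell(h,x),\qquad (gh)''(x)=g''(hx)+h''(x).
\end{equation}
Hence $T$ acts on $Y=D\times\Z$ by $g(x,n)=(gx,n+g''(x))$.

The group $T$ is finitely presented and simple (\cite{ca}). By \cite{gh-se}, $H_2(T;\Z)\cong\Z^2$, and a basis of its dual is formed by $\overline{gv}/2$ and the Euler class $\chi$. So for any field $k$, each class in $H^2(T;k^*)$ is uniquely of the form $\mu^\alpha\nu^\chi$ with $\mu,\nu\in k^*$.\\

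\noindent{\bf 2.2. The group $A_T$ (\cite[\S3.4]{ka-se}).} Let $\cT$ be the tree with vertex set $X=D\times\N$, root $(0,0)$, and the following edges. The vertices $(x,n)$, $n\geq0$, form a ray, the {\it fibre} $f_x$. The root is joined to $(\frac12,0)$. If $x$ has exact denominator $2^m$ with $m\ge1$, then $(x,0)$ is joined to its two sons $(x\pm2^{-m-1},0)$. The tree is planar, with $f_x$ drawn between the two sons of $(x,0)$.

Let $\Sigma$ be the planar surface obtained by thickening $\cT$, with $X$ as its set of punctures. It is the visible side of the surface with tubes of \cite{ka-se}. For a standard dyadic interval $I$, let $\Sigma_I$ be the thickening of the subtree spanned by the $(x,n)$ with $x$ interior to $I$. Let $\Sigma_{x,n}$ be the thickening of the part of $f_x$ starting at $(x,n)$. Two boundary lines $\partial^-_x$ and $\partial^+_x$ of $\Sigma$ run along $f_x$. At its other end, $\partial_x^-$ enters every $\Sigma_I$ such that $x$ is the right endpoint of $I$, and $\partial_x^+$ enters every $\Sigma_I$ such that $x$ is the left endpoint of $I$.

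An element of $A_T$ above $g\in T$ is the isotopy class of an orientation-preserving homeomorphism $a$ of $(\Sigma,X)$ with the following property. There are an integer $n_0$ and a subdivision of $S^1$ into standard dyadic intervals $I_i=[x_i,x_{i+1}]$, each sent affinely by $g$ onto a standard dyadic interval, such that $a$ restricts to the canonical, or {\it rigid}, identifications
\begin{equation}\label{rigid}
\Sigma_{I_i}\to\Sigma_{gI_i},\qquad \Sigma_{x_i,n_0}\to\Sigma_{gx_i,\,n_0+g''(x_i)}.
\end{equation}
In particular $a(p)=gp$ for almost all (that is, all but finitely many) $p\in X$.

The kernel $B_\infty$ of $A_T\to T$ is the group of compactly supported braids on $X$. We exhaust the interior of $\Sigma$ by discs $\Delta_2\subset\Delta_3\subset\cdots$, where $\Delta_n$ contains $n$ punctures. This identifies $B_\infty$ with the union of the groups $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$. We write $G'$ for the derived subgroup of a group $G$. The class $\alpha$ is that of the central extension $A_T/B'_\infty$, with $\sigma_1$ as the generator of the kernel. The equality $2\alpha=\pm\overline{gv}$ is from \cite{gr-se}; see also \cite{ka-se,fu-se}.\\

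\noindent{\bf 2.3. The Pressley-Segal extension (\cite[Chapter 6]{pr-se}).} Let $P$ be the orthogonal projection of $\cH$ onto $\cH_+$. A bounded invertible operator $A$ belongs to $GL_{res}(\cH)$ if $[P,A]$ is Hilbert-Schmidt. It belongs to $GL^0_{res}(\cH)$ if moreover the Fredholm operator $A_+=PA|_{\cH_+}$ has index zero; this is automatic in a representation of a perfect group. One sets
$$\mathfrak E=\{(A,q)\in GL_{res}^0(\cH)\times GL(\cH_+)\;:\;q-A_+\text{ is trace-class}\}.$$
The quotient of $\mathfrak E$ by the kernel of $\det:\mathfrak T\to\C^*$ is a central extension of $GL^0_{res}(\cH)$ by $\C^*$, whose class is $PS$. The map $(A,q)\mapsto q$ gives a morphism from $(NC)_{PS}$ to $(NC)_{ps}$.

\section{A Pressley-Segal representation of $A_T$}

\noindent{\bf 3.1. The Burau module of $\Sigma$.} Let $\tilde\Sigma$ be the infinite cyclic cover of $\Sigma\setminus X$ defined by the total winding number around the punctures.

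Join each puncture $(x,n)$ to the line $\partial^+_x$ by a short arc, its {\it slit}. We take the slits disjoint from each other and from the open edges of $\cT$, and such that rigid maps send slits to slits. Their complement $\Omega$ is simply connected, so we may fix a continuous section $z\mapsto\hat z$ of the cover over $\Omega$. Travel along $\partial_x^+$, coming from the far end of $f_x$. All slits are then crossed in the same sense, whatever $x$ is. We choose the generator $t$ of the deck group so that such a path from $z$ to $z'$, crossing $n$ slits, lifts to a path from $\hat z$ to $t^n\hat z'$. Put $\Lambda=\Z[t,t^{-1}]$.

Let $Y_+=X\setminus\{(0,0)\}\subset Y$. For $p\in Y_+$, let $p'$ be the neighbour of $p$ in the direction of the root, and let $z_p\in\Omega$ be the midpoint of the edge $pp'$. Consider the figure-eight loop based at $z_p$ which follows this edge, turning once positively around $p$ and then once negatively around $p'$. Its lift at $\hat z_p$ is closed, and defines a class $e_p\in H_1(\tilde\Sigma)$.

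\begin{lem}\label{basis}
The classes $e_p$, $p\in Y_+$, form a basis of the $\Lambda$-module $H_1(\tilde\Sigma)$.
\end{lem}

\begin{proof}
The surface $\Sigma\setminus X$ retracts onto the graph obtained from $\cT$ by replacing each vertex with a small circle. Deleting one open arc from each circle leaves a maximal tree. After collapsing it, the chain complex of the cover becomes $\bigoplus_{p\in X}\Lambda\gamma_p\to\Lambda$, where all the $\gamma_p$ have the same non-zero boundary. So $H_1(\tilde\Sigma)$ consists of the chains whose coefficients have sum zero. Since $\cT$ is a tree, the $\gamma_p-\gamma_{p'}$ form a basis of this module. Now $e_p=t^i\gamma_p-t^j\gamma_{p'}$ for some $i,j$, and $i=j$ because $e_p$ is a cycle.
\end{proof}

The same description, with free generators adapted to the discs $\Delta_n$, shows that $H_1(\tilde\Sigma)$ is the increasing union of the direct summands $H_1(\tilde\Delta_n)$. The group $B_n$ acts on $H_1(\tilde\Delta_n)$, through the lifts which are the identity over $\partial\Delta_n$, by the Burau representation $\beta_n$. We choose the sense of the half-twists $\sigma_i$ so that $\det\beta_n(\sigma_i)=-t$. In a suitable basis $w_1,\dots,w_{n-1}$,
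\begin{equation}\label{burau}
\sigma_iw_{i-1}=w_{i-1}+tw_i,\qquad\sigma_iw_i=-tw_i,\qquad\sigma_iw_{i+1}=w_{i+1}+w_i,
\end{equation}
and $\sigma_i$ fixes the other $w_j$.\\

\noindent{\bf 3.2. Lifting $A_T$ to the cover.} A homeomorphism representing an element of $A_T$ preserves the total winding number. It therefore lifts to $\tilde\Sigma$, and its lifts commute with $t$. We select one of them by its behaviour at infinity.

\begin{de-pr}\label{lift}
Let $a\in A_T$ lie above $g\in T$. Among the automorphisms of $H_1(\tilde\Sigma)$ induced by the lifts of $a$, exactly one, denoted $\rho(a)$, satisfies
\begin{equation}\label{asymp}
\rho(a)e_p=t^{\ell(g,x)}e_{gp}\qquad\text{for almost all }p=(x,n)\in Y_+.
\end{equation}
The map $\rho$ is a representation of $A_T$. For $b\in B_n$, the restriction of $\rho(b)$ to $H_1(\tilde\Delta_n)$ is $\beta_n(b)$.
\end{de-pr}

\begin{proof}
The set of automorphisms in question depends only on the isotopy class, and its members differ by powers of $t$. This gives uniqueness.

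Take a representative $a$ as in (\ref{rigid}), and any lift $\tilde a$. The sets $\Sigma_{I_i}\cap\Omega$ and $\Sigma_{x_i,n_0}\cap\Omega$ are connected, and $a$ maps them into $\Omega$. On each of them we thus have $\tilde a(\hat z)=t^m\widehat{a(z)}$ with a constant exponent, which we denote by $m(I_i)$ and $m(x_i)$ respectively.

The homeomorphism $a$ maps $\partial^\pm_{x_i}$ onto $\partial^\pm_{gx_i}$. The line $\partial^-_{x_i}$ connects $\Sigma_{I_{i-1}}$ to $\Sigma_{x_i,n_0}$, and neither this line nor its image meets a slit. Hence
$$m(x_i)=m(I_{i-1}).$$
Next, fix $n>n_0$. Take $z\in\partial^+_{x_i}$ between the slits of $(x_i,n-1)$ and $(x_i,n)$, and $z'\in\partial^+_{x_i}\cap\Sigma_{I_i}$. The segment from $z$ to $z'$ crosses $n$ slits, and its image crosses $n+g''(x_i)$ slits. Lift the segment at $\hat z$ and apply $\tilde a$. Computing the endpoint in two ways, we find $n+m(I_i)=m(x_i)+n+g''(x_i)$, that is,
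$$m(I_i)=m(x_i)+g''(x_i).$$
The values of $\ell(g,\cdot)$ at the points $x_i$ and inside the intervals $I_i$ obey the same two relations. So $m$ and $\ell(g,\cdot)$ differ by a constant, which vanishes for a suitable choice of $\tilde a$. Almost every figure-eight lies in one of the rigid parts (\ref{rigid}), and is sent to the figure-eight of the image edge. This proves (\ref{asymp}).

By (\ref{chain}), a product $\rho(a_1)\rho(a_2)$ satisfies (\ref{asymp}) for $a_1a_2$, so $\rho$ is a representation. For $b\in B_n$, the lift which is the identity over $\Sigma\setminus\Delta_n$ fixes almost all the $e_p$. It therefore induces $\rho(b)$.
\end{proof}

\noindent{\bf 3.3. The morphism of extensions.} Let $\cH=\ell^2(Y)$, with orthonormal basis $(e_p)_{p\in Y}$, and let $\cH_+=\ell^2(Y_+)$. For $\bt\in\C^*$ and $g\in T$, define
$$\pi_\bt(g)\,e_{(x,n)}=\bt^{\ell(g,x)}\,e_{(gx,\,n+g''(x))}.$$
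By Lemma \ref{basis}, substituting $\bt$ for $t$ in $\rho$ gives a representation $\rho_\bt$ of $A_T$ on the finitely supported vectors of $\cH_+$.

\begin{theo}\label{main}
For each $\bt\in\C^*$, the operators $\rho_\bt(a)$ are bounded, and the formula
$$\Phi_\bt(a)=(\pi_\bt(g),\rho_\bt(a)),\qquad a\in A_T\text{ above }g\in T,$$
defines a morphism from $(NC)_T$ to $(NC)_{PS}$. The representation $\pi_\bt$ is faithful, it is unitary if $|\bt|=1$, each $[P,\pi_\bt(g)]$ has finite rank, and $\pi_\bt^*(PS)=(-\bt)^\alpha$. The induced morphism of central extensions is injective if and only if $\bt$ is not a root of unity.
\end{theo}

\begin{proof}
By (\ref{chain}), $\pi_\bt$ is a representation. Each $\pi_\bt(g)$ is a weighted permutation operator with finitely many distinct weights. It is therefore bounded, and unitary if $|\bt|=1$. Faithfulness follows from that of the action on $D$. Since $g''$ has finite support, $gY_+$ and $Y_+$ differ by a finite set, so $[P,\pi_\bt(g)]$ has finite rank.

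By (\ref{asymp}), the difference $\rho_\bt(a)-\pi_\bt(g)_+$ vanishes on almost all basis vectors. So it is bounded and of finite rank. Hence $\rho_\bt(a)$ is bounded, with bounded inverse $\rho_\bt(a^{-1})$. It follows that $\pi_\bt(g)_+$ has index zero and that $\Phi_\bt(a)\in\mathfrak E$. Taking $g=1$, we get $\rho_\bt(B_\infty)\subset\mathfrak T$.

The range of $\rho(\sigma_1)-1$ lies in some $H_1(\tilde\Delta_n)$, so $\det\rho_\bt(\sigma_1)=-\bt$. The induced morphism of central extensions is thus $n\mapsto(-\bt)^n$ on the kernels, which gives the remaining assertions.
\end{proof}

For $|\bt|=1$ we may compose with the spinor representation (\cite[Chapter 10]{pr-se}). We obtain unitary representations of $A_T/B'_\infty$ on the fermionic Fock space, in which the central generator acts by any prescribed scalar of modulus one.

\begin{remark}\label{norm}
In \cite[\S4.2.2]{ka-se} the orthonormal basis $({\bf x}_p)$ is indexed by the punctures. A half-twist then adds one and the same vector $(1-\bt)({\bf x}_{q'}-{\bf x}_q)$ to infinitely many ${\bf x}_p$. For $\bt\neq1$ this perturbation has finite rank but is unbounded. The basis of edges removes the difficulty, since a braid moves only finitely many of its vectors.
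\end{remark}

\section{The kernel of a Pressley-Segal representation}

One would like to improve Theorem \ref{main} to an embedding of $(NC)_T$ into $(NC)_{PS}$, by starting from a better representation of the braid groups. The next theorem shows that nothing can be gained in this way. Recall that $\cK=\bigcup_n\ker\beta_n$. This increasing union lies in $B'_\infty$, as one sees from the determinant, and it is non-trivial by Moody's theorem (\cite{mo}; see also \cite{bi}).

\begin{theo}\label{kernel}
Let $E$ be a complex Banach space, and $\theta:B'_\infty\to GL(E)$ a representation such that $\theta(b)-1$ is compact for every $b$. Then $\theta$ is trivial on $\cK$.
\end{theo}

\begin{cor}\label{minimal}
Every morphism from $(NC)_T$ to $(NC)_{PS}$ or $(NC)_{ps}$ is trivial on $\cK$. If $\bt$ is transcendental, then $\ker\Phi_\bt=\cK$.
\end{cor}

\begin{proof}
Such a morphism sends $B_\infty$ into $\mathfrak T$, so the theorem applies. An element of $\ker\Phi_\bt$ lies in some $B_n$, because $\pi_\bt$ is faithful. If $\bt$ is transcendental, this element acts trivially on $H_1(\tilde\Sigma)$, hence on $H_1(\tilde\Delta_n)$.
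\end{proof}

To prove the theorem, we derive from compactness one relation in the group algebra, and then compute the quotient by this relation.\\

\noindent{\bf 4.1. A relation forced by compactness.} We use the theorem of Gorin and Lin \cite{go-li} that $B_5'$ is finitely generated and perfect.

\begin{lem}\label{finite}
The subspace $W=\sum_{b\in B'_5}(\theta(b)-1)E$ is finite-dimensional.
\end{lem}

\begin{proof}
We argue as in Nakayama's lemma. Let $b_1,\dots,b_r$ generate $B'_5$. The elements $y_i=b_i-1$ generate the augmentation ideal $I$ of $\C[B'_5]$, both as a left and as a right ideal. Since the group is perfect, $I=I^2$. Hence $y_i=\sum_jc_{ij}y_j$ with $c_{ij}\in I$. The matrix $(\theta(c_{ij}))$ is a compact operator of $E^r$, and it fixes $(\theta(y_i)v)_i$ for every $v\in E$. The fixed space of a compact operator is finite-dimensional. So each $\theta(y_i)$ has finite rank, and $W=\sum_i\theta(y_i)E$ is finite-dimensional.
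\end{proof}

For $n\ge6$, define $\jmath:B_n\to B'_\infty$ by $\jmath(\sigma_i)=\sigma_i\sigma_{n+1}^{-1}$. This morphism is the inclusion on $B'_n$.

\begin{lem}\label{relation}
The representation $\theta\circ\jmath$ annihilates $(\sigma_3-\sigma_4)(\sigma_1-1)$.
\end{lem}

\begin{proof}
For $j\geq1$, let $G_j$ be the copy of $B'_5$ on the strands $5j+1,\dots,5j+5$. These groups commute with each other and with $B'_5$, so they preserve $W$. The subalgebras of ${\rm End}(W)$ generated by $G_1,\dots,G_j$ are eventually constant. For large $j$, the image of $G_j$ thus lies in an algebra with which it commutes. This image is abelian and perfect, hence trivial. In particular $\theta$ annihilates
$$(\sigma_{5j+1}\sigma_{5j+2}^{-1}-1)(\sigma_1\sigma_3^{-1}-1).$$
By moving blocks of strands, we find a braid which conjugates $(\sigma_1,\sigma_3,\sigma_{5j+1},\sigma_{5j+2})$ to $(\sigma_1,\sigma_{n+1},\sigma_3,\sigma_4)$. After multiplication by a power of a remote generator, it belongs to $B'_\infty$. Therefore $\theta\circ\jmath$ annihilates $(\sigma_3\sigma_4^{-1}-1)(\sigma_1-1)$. Multiply on the right by $\sigma_4$.
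\end{proof}

\noindent{\bf 4.2. The quotient algebra.} Since $\ker\beta_n\subset B'_n$, Theorem \ref{kernel} follows from Lemma \ref{relation} and the next statement.

\begin{pr}\label{algebra}
Let $n\geq6$, and let $\cA$ be the quotient of $\C[B_n]$ by the two-sided ideal generated by $(\sigma_3-\sigma_4)(\sigma_1-1)$. Every $b\in\ker\beta_n$ is equal to $1$ in $\cA$.
\end{pr}

Put $K_i=\sigma_i-1$ and $C=K_1K_3$. The braid relation between $\sigma_1$ and $\sigma_2$ reads
\begin{equation}\label{Z}
Z:=K_1+K_1^2+K_1K_2K_1=K_2+K_2^2+K_2K_1K_2.
\end{equation}
Let $\cA_1=\cA/(C)$ and $\cA_2=\cA_1/(Z)$. We show that each of the three resulting layers of $\cA$ is detected by one explicit representation. Below, $u$ is an indeterminate.

\begin{lem}\label{layer0}
The morphism $\cA\to\C[u,u^{-1}]$, $\sigma_i\mapsto u$, is injective on the ideal $(C)$.
\end{lem}

\begin{proof}
By conjugation, $(\sigma_j-\sigma_{j+1})K_i=K_i(\sigma_j-\sigma_{j+1})=0$ whenever $\{i,i+1\}$ and $\{j,j+1,j+2\}$ are disjoint. Lowering the indices one step at a time, we deduce that $K_iK_j=C$ whenever $|i-j|\geq2$. Since $n\ge6$, every $j\le n-2$ admits an index $i$ as above. Hence $\sigma_j-\sigma_{j+1}$ annihilates $C$ on both sides. As $C$ commutes with $\sigma_1$, the ideal $(C)$ is spanned by the $\sigma_1^mC$, $m\in\Z$. Their images $u^m(u-1)^2$ are linearly independent.
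\end{proof}

The Tong-Yang-Ma representation $\tau$ acts on the free $\C[u,u^{-1}]$-module with basis $v_1,\dots,v_n$ by $\sigma_iv_i=v_{i+1}$, $\sigma_iv_{i+1}=uv_i$, the other basis vectors being fixed. It factors through $\cA_1$.

\begin{lem}\label{layer1}
The representation $\tau$ is injective on the ideal $(Z)$ of $\cA_1$.
\end{lem}

\begin{proof}
Let $h$ be the half-twist along an arc disjoint from the arc of $\sigma_i$, where $i=1$ or $2$. The pair $(\sigma_i,h)$ is conjugate to $(\sigma_1,\sigma_3)$, so $(h-1)K_i=K_i(h-1)=0$ in $\cA_1$. By one of the two expressions (\ref{Z}), $hZ=Zh=Z$.

Let $\Gamma\subset B_n$ be the stabiliser of the second puncture, and $\omega:\Gamma\to\Z$ the total linking number of the second strand with the others. After a homeomorphism of the disc, the second puncture is the centre of a regular polygon whose vertices are the other punctures, and the arcs of $\sigma_1$ and $\sigma_2$ are radii ending at non-adjacent vertices. The annular braid group $\Gamma$ is generated by the half-twists along the sides of the polygon, together with the rotation by one step, which permutes them (\cite{ke-pe}). As $\omega$ is $0$ on these half-twists and $\pm1$ on the rotation, the half-twists generate $\ker\omega$. Each side is disjoint from one of the two radii. So $\ker\omega$ fixes $Z$ on both sides.

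The braid $\zeta=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$ commutes with $\sigma_1$ and $\sigma_2$, and $\omega(\zeta)=1$. Consequently $\gamma Z=Z\gamma=\zeta^{\omega(\gamma)}Z$ for all $\gamma\in\Gamma$. Choose $c_i\in B_n$ sending the second puncture to the $i$-th. The ideal $(Z)$ is then spanned by the elements
$$c_i\,\zeta^mZ\,c_j^{-1},\qquad 1\le i,j\le n,\quad m\in\Z.$$
A direct computation gives $\tau(Z)=(u-1)E_{22}$, where $E_{ij}$ are the matrix units, and $\tau(\zeta)v_2=uv_2$. Moreover $\tau(c_i)v_2=u^{d_i}v_i$ for some integers $d_i$. The images of the spanning elements are thus $u^{m+d_i-d_j}(u-1)E_{ij}$, and these are linearly independent over $\C$.
\end{proof}

By (\ref{burau}), $\beta_n$ annihilates $K_iK_j$ for $|i-j|\geq2$, as well as $Z$. So it factors through $\cA_2$.

\begin{lem}\label{layer2}
The representation $\beta_n$ is injective on the image of the augmentation ideal in $\cA_2$.
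\end{lem}

\begin{proof}
In $\cA_2$ we have $K_iK_j=0$ for $|i-j|\geq2$, and $K_iK_jK_i=-\sigma_iK_i$ for $|i-j|=1$. In the latter case, reducing $K_iK_jK_iK_j$ in two ways gives $\sigma_iK_iK_j=K_iK_j\sigma_j$.

Let $W_{ij}=K_iK_{i\pm1}\cdots K_j$, with indices running monotonically from $i$ to $j$, and $W_{ii}=K_i$. Then $\sigma_iW_{ij}=W_{ij}\sigma_j$. Let $J_i$ be the span of the $W_{ij}\sigma_j^m$, for all $j$ and all $m\in\Z$. It is stable under left multiplication by $\sigma_i^{\pm1}$. A product $K_lW_{ij}$ is equal to one of
$$0,\qquad W_{lj}(\sigma_j-1),\qquad W_{lj},\qquad -W_{lj}\sigma_j,$$
so $K_lJ_i\subset J_l$. Since $\sigma_l=1+K_l$ and $\sigma_l^{-1}=1-\sigma_l^{-1}K_l$, the sum of the $J_i$ is a left ideal. It contains all the $K_i$, so it is the image of the augmentation ideal.

By (\ref{burau}), $\beta_n(K_i)=w_i\otimes\phi_i$ for a linear form $\phi_i$. The tridiagonal matrix $(\phi_i(w_j))$ has determinant $\pm(1+t+\dots+t^{n-1})$, so the $\phi_i$ are independent over $\C(t)$. Finally $\beta_n(W_{ij}\sigma_j^m)=(-t)^mt^{d_{ij}}\,w_i\otimes\phi_j$ for some integers $d_{ij}$, and these operators are linearly independent over $\C$.
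\end{proof}

\begin{proof}[Proof of Proposition \ref{algebra}]
Let $b\in\ker\beta_n$. Setting $t=1$ shows that $b$ belongs to the pure braid group $PB_n$. On $PB_n$, the derivative of $\beta_n$ at $t=1$ is a morphism to an additive group of matrices. Since $\beta_n(\sigma_1^2)=1+(1-t)\beta_n(K_1)$, it sends the standard generator $A_{ij}$ to $1-(ij)$, where the transposition $(ij)$ acts on the vectors of $\C^n$ with sum zero. These operators are linearly independent, so $b\in PB_n'$. The representation $\tau$ is diagonal on $PB_n$, hence $\tau(b)=1$. Also $b$ has exponent sum zero.

Lemma \ref{layer2} now gives $b=1$ in $\cA_2$. Then Lemma \ref{layer1} gives $b=1$ in $\cA_1$, and Lemma \ref{layer0} gives $b=1$ in $\cA$.
\end{proof}

\section{The pull-backs of the Pressley-Segal class}

Call a representation $\pi:G\to GL^0_{res}(\cH)$ {\it of finite type} if $[P,\pi(g)]$ has finite rank for every $g\in G$. In this section $\cH$ is an arbitrary polarised Hilbert space.

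\begin{theo}\label{classes}
A class $\mu^\alpha\nu^\chi\in H^2(T;\C^*)$ is the pull-back of $PS$ by a representation of finite type if and only if $\nu=1$.
\end{theo}

The proof rests on a descent statement, valid for all finitely presented groups. The matrix coefficients of $\pi$ need not lie in a finitely generated field. We shall therefore keep only a finite-dimensional piece of $\pi$, and build a new module around it.

\begin{pr}\label{descent}
Let $G$ be finitely presented, and $\pi$ a representation of $G$ of finite type. There exist a finitely generated field $k\subset\C$ and a class $c\in H^2(G;k^*)$ such that $c$ maps to $\pi^*(PS)$, and the restriction of $c$ to every finite subgroup of $G$ is trivial.
\end{pr}

\noindent{\bf 5.1. The finite-dimensional data.} We write $gv$ for $\pi(g)v$. Choose a finite generating set $S=S^{-1}$, and a finite set $R$ of defining relators, written as words in the letters of $S$ and including the two-letter words $ss^{-1}$. Let $L$ be their maximal length. A central extension of $G$ is determined up to equivalence by the values of the relators on a system of lifts of the generators.

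For $s\in S$, the operator $\pi(s)_+$ has index zero. Choose $\varphi_s$ of finite rank such that $q_s=\pi(s)_++\varphi_s$ is invertible. For $r=s_1\cdots s_l\in R$, put $q_r=q_{s_1}\cdots q_{s_l}$. The class $\pi^*(PS)$ is given by the values $\det q_r$.

Let $E_0$ be a finite-dimensional $P$-invariant subspace of $\cH$ containing the ranges of all the $[P,s]$ and $\varphi_s$. Put $E_{j+1}=E_j+\sum_{s\in S}sE_j$. These spaces are $P$-invariant, because $Psv=sPv+[P,s]v$. Choose a basis of $E_{2L}$ containing a basis of each $E_j$, $j\le2L$. Let $k$ be the field generated by the matrix entries of
$$P:E_{2L}\to E_{2L},\qquad \varphi_sP:E_{2L}\to E_0,\qquad s:E_{2L-1}\to E_{2L}\qquad(s\in S).$$
For $j\le 2L$, let $U_j$ be the $k$-span of the basis of $E_j$. Applying a $k$-linear retraction $\C\to k$ to each coordinate, we obtain a $k$-linear retraction $\lambda:E_{2L}\to U_{2L}$. It maps $E_j$ to $U_j$, and $\lambda(sv)=s\lambda(v)$ for $v\in E_{2L-1}$.\\

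\noindent{\bf 5.2. A module over $k$.} Consider the $k[G]$-module
$$M=(k[G]\otimes_kU_{2L})\big/\langle\, gs\otimes v-g\otimes sv\;:\;g\in G,\ s\in S,\ v\in U_{2L-1}\rangle.$$
The formula $\iota(g\otimes v)=gv$ defines a $k[G]$-linear map $\iota:M\to\cH$. It shows that $v\mapsto1\otimes v$ is injective, and we regard $U_{2L}$ as a subspace of $M$. For $v\in U_{2L-1}$, the vector $sv$ is the same in $M$ and in $\cH$.

\begin{lem}\label{Q}
There is $Q\in{\rm End}_k(M)$ which coincides with $P$ on $U_{2L}$, and such that $[Q,s]M\subset U_0$ for all $s\in S$.
\end{lem}

\begin{proof}
Set $\delta_s=\lambda\circ[P,s]\circ\iota:M\to U_0$. For a word $w=s_1\cdots s_l$, set
$$\delta_w=\sum_is_1\cdots s_{i-1}\,\delta_{s_i}\,s_{i+1}\cdots s_l\;\in{\rm End}_k(M).$$
If $l\le L$, then $\lambda$ commutes with each $s_1\cdots s_{i-1}$ on $E_0$, so that $\delta_w=\lambda\circ[P,w]\circ\iota$. In particular $\delta_r=0$ for $r\in R$. Hence $\delta_w$ depends only on the image of $w$ in $G$, and $\delta_{gh}=\delta_gh+g\delta_h$.

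Define $Q(g\otimes v)=gPv+\delta_gv$. For $v\in U_{2L-1}$ we have $\delta_sv=Psv-sPv$, whence
$$Q(gs\otimes v)=gsPv+g\delta_sv+\delta_gsv=gPsv+\delta_gsv=Q(g\otimes sv).$$
So $Q$ is well defined on $M$. It equals $P$ on $U_{2L}$, and $[Q,s]=\delta_s$.
\end{proof}

The operator $Q$ need not be idempotent, since $\lambda$ is not multiplicative. This is corrected by passing to generalised eigenspaces.

\begin{lem}\label{Pprime}
There is an idempotent $P'\in{\rm End}_k(M)$ which coincides with $P$ on $U_{2L}$, and such that $[P',s]M\subset U_0$ for all $s\in S$.
\end{lem}

\begin{proof}
Since $QU_0\subset U_0$, we have $[f(Q),s]M\subset U_0$ for every polynomial $f$. For $j\geq2L$, put $U_{j+1}=U_j+\sum_ssU_j$; these subspaces exhaust $M$. The operator $Q^2-Q$ vanishes on $U_{2L}$, and $(Q^2-Q)sv\in s(Q^2-Q)v+U_0$. By induction it maps $U_{j+1}$ into $U_j$ for all $j$, so it is locally nilpotent.

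Thus $M$ is the direct sum of the generalised eigenspaces of $Q$ for the eigenvalues $1$ and $0$. Let $P'$ be the projection onto the first one. It equals $P$ on $U_{2L}$. On any finite set of vectors it agrees with a polynomial in $Q$, which gives $[P',s]M\subset U_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Let $M_+=P'M$. Extend $\varphi_s:PU_{2L}\to PU_0$ to a $k$-linear map $\varphi'_s:M_+\to PU_0$, and put $q'_s=P's|_{M_+}+\varphi'_s$. Then $q'_s=q_s$ on $PU_{2L-1}$, and $q'_sv-sv\in U_0$ for all $v\in M_+$.

Let $r\in R$, and define $q'_r$ in the same way as $q_r$. By the last property, $q'_r-1$ has its range in $U_L\cap M_+=PU_L$. Likewise $q_r-1$ has its range in $PE_L=PU_L\otimes_k\C$. Moreover $q'_r$ and $q_r$ agree on $PU_L$, because each factor is applied to a vector of $PU_{2L-1}$. Therefore
\begin{equation}\label{det}
\det q'_r=\det q_r\neq0.
\end{equation}
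In particular $q'_r$ is invertible. Using the relators $ss^{-1}$ and $s^{-1}s$, we see that each $q'_s$ is invertible.

All the $[P',g]$ have finite rank. So the pairs $(g,q)\in G\times GL_k(M_+)$ for which $q-P'g|_{M_+}$ has finite rank form a group $\mathfrak E'$. It contains the pairs $(s,q'_s)$, and thus maps onto $G$. Dividing by the pairs $(1,q)$ with $\det q=1$, we obtain a class $c\in H^2(G;k^*)$. By (\ref{det}), $c$ maps to $\pi^*(PS)$.

Let $F\subset G$ be a finite subgroup. The space $M_0=\bigcap_{g\in F}gM_+$ is $F$-invariant and has finite codimension in $M_+$. Let $g\in F$ act on $M_0$ in the given way, and trivially on a fixed complement in $M_+$. This splits $\mathfrak E'$ over $F$.
\end{proof}

The last paragraph is the linear form of the fact that near actions of finite groups are realisable (\cite{co2}).\\

\noindent{\bf 5.3. The Euler coefficient.}

\begin{proof}[Proof of Theorem \ref{classes}]
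The class $\mu^\alpha$ is obtained from $\pi_{-\mu}$. Conversely, suppose that $\pi$ is of finite type and that $\pi^*(PS)=\mu^\alpha\nu^\chi$. Pull-backs of $PS$ multiply under direct sums. After adding $\pi_{-1/\mu}$, we may therefore assume that $\mu=1$. Take $k$ and $c$ as in Proposition \ref{descent}. By \S2.1, we have $\nu\in k^*$ and $c=\nu^\chi$ in $H^2(T;k^*)$.

For each $n$, cyclically permuting the intervals of a standard dyadic subdivision with $n$ pieces gives a cyclic subgroup $F\subset T$ of order $n$. Its preimage in the group of lifts to the real line is infinite cyclic, so $\chi$ restricts to a generator of $H^2(F;\Z)$. The restriction of $c$ to $H^2(F;k^*)=k^*/(k^*)^n$ is thus $\nu^j$, with $j$ prime to $n$. This restriction is trivial, so $\nu$ is an $n$-th power in $k$, for every $n$.

All discrete valuations of $k$ then vanish on $\nu$. Hence $\nu$ and all its roots in $k$ are units of the number field $k\cap\overline\Q$. The group of these units is finitely generated, so $\nu=1$.
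\end{proof}

Together with Theorem \ref{main}, this proves the third assertion of the Main Theorem.

\section{Concluding remarks}

The braided Ptolemy-Thompson group $T^*$ is another extension of $T$ by $B_\infty$, and its abelianised class is $12\chi$ (\cite{fu-se}). By Theorem \ref{classes}, no representation of finite type detects a non-trivial exponential of this class. Theorem \ref{main} therefore has no analogue for $T^*$ when $\bt^{12}\neq1$.

Some restriction on the off-diagonal blocks is needed in Theorem \ref{classes}. According to Moriyoshi's formula, quoted in \cite[\S4.1.3]{ka-se}, the representation of ${\rm Diff}(S^1)$ on densities of weight $s$, where $6s^2-6s+1=0$, pulls $PS$ back to $\nu^\chi$ with $\nu=e^{-2i\pi/12}$. It may be restricted to a smooth conjugate of $T$ (\cite{gh-se}). We have not been able to decide whether $\nu^{12}=1$ for every representation of $T$ in $GL_{res}(\cH)$.

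\end{document}
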